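\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\At}{\tilde{\mathcal{A}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\hat p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The ideal boundary of the three-body problem]{On the ideal boundary of the three-body problem\\ at zero energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For masses in the spiraling range of \cite{MMS}, every geodesic ray of the zero energy Jacobi--Maupertuis metric of the three-body problem tends to Lagrange's configuration. For these masses we determine the whole ideal (horofunction) boundary of the metric, in every dimension $d\geq2$. In the plane it is a three-sphere, in which the Busemann points form a Hopf link. In space, double collisions contribute further families of horofunctions. We also classify the forward weak KAM solutions, and we show that for arbitrary masses some horofunctions are not Busemann points. The proofs read the problem, in self-similar variables, as a Hamilton--Jacobi equation with negative discount.
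\end{abstract}

\maketitle

\section{Introduction and main results}

Let $E=\R^d$ with $d\geq2$, and let $m_1,m_2,m_3$ be positive masses with sum $M$. Let $X$ be the space of configurations $x\in E^3$ with center of mass at the origin, with the norm $|x|^2=\sum_im_i|x_i|^2$. Writing $r_{ij}=|x_i-x_j|$, the Newtonian potential and the action are
\[
U(x)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad A(\gamma)=\int\Big(\frac12|\dot\gamma|^2+U(\gamma)\Big)dt .
\]
The infimum $\phi(x,y)$ of the action over the curves from $x$ to $y$, of any duration, is the Jacobi--Maupertuis distance at zero energy. Set
\[
\psi:=\phi(0,\cdot),\qquad h_p:=\psi(p)-\phi(\cdot,p).
\]
The \emph{ideal boundary} $\partial X$ is the set of locally uniform limits of sequences $h_{p_k}$ with $|p_k|\to\infty$. Its elements, the \emph{horofunctions}, are forward weak KAM solutions of
\begin{equation}\label{HJ}\tag{HJ}
\tfrac12|\nabla u|^2=U(x)\qquad\hbox{in $X$}.
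\end{equation}
A horofunction is a \emph{Busemann point} if it is obtained by letting $p$ run along a geodesic ray. We address the problem of finding all horofunctions.

For two bodies the metric is a cone over a round sphere, and the boundary is the sphere of directions. For more bodies, global solutions of \eqref{HJ} were first obtained by Maderna \cite{M12,M13}. Da Luz and Maderna \cite{DM} proved that rays are parabolic motions, and proposed their limit shapes as an Aubry set at infinity. These shapes always exist by \cite{WY}. Rays and Busemann functions attached to minimal central configurations were constructed in \cite{MV09,PS}, and their uniqueness is studied in \cite{MMS,YZ2}. The ideal boundary was brought into the subject by Maderna and Venturelli \cite{MV20}, who work at positive energy. See \cite{BPT,YZ1} for recent contributions. At zero energy these works construct and study particular horofunctions. To our knowledge, the boundary itself has not been determined for any system of more than two bodies.

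We work in the range of masses singled out by Moeckel, Montgomery and S\'anchez-Morgado \cite{MMS}. For the collinear central configuration with $m_2$ in the middle, put $\varrho_1=r_{13}/r_{12}$, $\varrho_3=r_{13}/r_{23}$ and
\begin{equation}\label{nu}
\nu=\frac{m_1(1+\varrho_1+\varrho_1^2)+m_3(1+\varrho_3+\varrho_3^2)}{m_1+m_3+m_2(\varrho_1^2+\varrho_3^2)} .
\end{equation}
This Euler configuration is \emph{spiraling} if $\nu>1/8$. The masses are in the \emph{spiraling range} if all three Euler configurations are spiraling. This leaves out only three small regions of the mass simplex, in which one body dominates. For equal masses $\nu=7/5$. When $m_1=m_3$, the condition $\nu>1/8$ reads $m_1>4m_2/55$.

Let $\LL\subset X$ be the set of equilateral triangles of side $(9M/2)^{1/3}$. For $a\in\LL$, Lagrange's solution $\gamma_a(t)=t^{2/3}a$ is a ray, and we denote by $b_a=\lim_{s\to\infty}h_{sa}$ its Busemann point. When $d=2$, the set $\LL$ consists of two circles $\LL_+$ and $\LL_-$, one for each orientation.

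\begin{theorem}\label{plane}
Let $d=2$ and let the masses be in the spiraling range. Then $\partial X$ is the set of all functions
\[
\max\{b_{a_+}+c_+,\ b_{a_-}+c_-\},\qquad a_\pm\in\LL_\pm,\quad c_\pm\in[-\infty,0],\quad\max\{c_+,c_-\}=0 .
\]
It is homeomorphic to $S^3$, and the Busemann points form a Hopf link in it.
\end{theorem}

In higher dimension, take $a\in\LL$ and a line $\ell$ through the origin in the plane of $a$. Turning $a$ about $\ell$ produces a family $(a_\omega)_{\omega\in\Sigma}$, which we call a \emph{spindle}. Here $\Sigma$ is the unit sphere of $\ell^\perp$, the triangle $a_\omega$ lies in $\ell\oplus\R\omega$, and $Ra_\omega=a_{R\omega}$ for $R\in O(\ell^\perp)$. We will see that the geodesics from the triple collision to a given double collision leave the origin along the triangles of one spindle. We call it a \emph{collision spindle}. Up to isometries there is one for each pair of bodies.

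\begin{theorem}\label{space}
Let $d\geq3$ and let the masses be in the spiraling range. Then $\partial X$ is the disjoint union of the following families:
\begin{itemize}
\item[(i)] the Busemann points $b_a$, with $a\in\LL$;
\item[(ii)] the functions $\max_{\omega}\big(b_{a_\omega}+\ip B\omega\big)-|B|$, where $(a_\omega)$ is any spindle and $B\in\ell^\perp$;
\item[(iii)] the functions $\max_{\omega}\big(b_{a_\omega}+\sqrt{\beta+\ip B\omega}\,\big)-\sqrt{\beta+|B|}$, where $(a_\omega)$ is a collision spindle, $B\in\ell^\perp$ and $0<|B|\leq\beta$.
\end{itemize}
\end{theorem}

Both (ii) and (iii) depend on $2d-1$ parameters. The two theorems rest on the solution of a Dirichlet problem at infinity.

\begin{theorem}\label{dirichlet}
Let the masses be in the spiraling range. Then
\[
g\longmapsto u[g]:=\max_{a\in\LL}\big(b_a+g(a)\big)
\]
is a bijection from the upper semicontinuous functions $g:\LL\to[-\infty,+\infty)$, $g\not\equiv-\infty$, onto the forward weak KAM solutions of \eqref{HJ}. In particular, up to additive constants, exactly one solution is $O(d)$-invariant.
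\end{theorem}

One conclusion needs no assumption on the masses.

\begin{theorem}\label{allmasses}
For all masses and all $d\geq2$, there are horofunctions which are not Busemann points.
\end{theorem}

For arbitrary masses, Propositions \ref{support}, \ref{arc} and \ref{fiber} describe the boundary over every direction that is not joined to the origin by a collinear geodesic. Such exceptional directions can occur only outside the spiraling range. We do not determine the boundary over them, and we do not treat four or more bodies.

The guiding idea comes from the work of Davini and Wang \cite{DW} on equations with negative discount, which builds on \cite{WWY}. They view the solutions as forward weak KAM solutions of a positively discounted equation and compare them with its backward solution. Forward calibrated curves accumulate on the set where the two touch. For a mechanical system, dissipation drives them to equilibria, and a hyperbolic equilibrium determines the solution. In self-similar variables the three-body problem is such a system, with discount $1/3$, and $\psi$ plays the part of the backward solution. The contact set is now the manifold $\LL$, so uniqueness is replaced by the datum $g$. Most of our work goes into finding which data come from horofunctions.

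Representation by Busemann functions is a general principle, see \cite{Co,AGW}. We also borrow the Lyapunov function of Haraux and Jendoubi \cite{HJe}, Mather's crossing of curves \cite{Mat}, and the convexity of $U$ in the squared distances, used for instance in \cite{CD}.

\section{Generalities}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Geodesics and weak KAM solutions}
A curve $\gamma$ is a \emph{geodesic} if $A(\gamma|_{[s,t]})=\phi(\gamma(s),\gamma(t))$ whenever $s<t$. A \emph{ray} is a geodesic defined on $[0,+\infty)$. The following facts are in \cite{M12,DM}. The absence of collisions in (ii) is Marchal's theorem \cite{Mar,FT}.

\begin{proposition}\label{known}
\
\begin{itemize}
\item[(i)] $\phi$ is an $O(d)$-invariant distance, with $\phi(sx,sy)=s^{1/2}\phi(x,y)$ for $s>0$ and $\phi(x,y)\leq C|x-y|^{1/2}$. The action is lower semicontinuous under uniform convergence.
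\item[(ii)] Any two distinct points are joined by a geodesic. In the interior of its domain, a geodesic is a collisionless solution of $\ddot x=\nabla U(x)$ with zero energy.
\item[(iii)] $\gamma_a$ is a ray for every $a\in\LL$.
\end{itemize}
\end{proposition}

By (ii), geodesics \emph{do not branch}: two of them that agree on a nontrivial interval agree on their common domain. Along a geodesic, $A=\int|\dot\gamma|^2=2\int U$. Combining this with (i), the Cauchy--Schwarz inequality and $U(x)\geq c/|x|$, we get
\begin{equation}\label{apriori}
|\gamma(t)-\gamma(s)|\leq C|t-s|^{2/3},\qquad
\frac{ct}{|\gamma(0)|+t^{2/3}}\leq A(\gamma|_{[0,t]})\leq Ct^{1/3}.
\end{equation}
So a geodesic from a bounded set to a far point $p$ has duration comparable to $|p|^{3/2}$. Moreover, a sequence of geodesics with bounded initial points has a subsequence converging locally uniformly to a geodesic. The convergence is $C^1$ wherever the limit has no collision. The \emph{rescaled curve} $\gamma^{(s)}(t):=s^{-1}\gamma(s^{3/2}t)$ is a geodesic whenever $\gamma$ is.

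A function $u:X\to\R$ is \emph{dominated} if $u(y)-u(x)\leq\phi(x,y)$ for all $x,y$. A curve \emph{calibrates} $u$ if $u(\gamma(t))-u(\gamma(0))=A(\gamma|_{[0,t]})$ for all $t$, and it is then a geodesic. A dominated function is a \emph{forward weak KAM solution} if a calibrating ray starts from every point. If $h_{p_k}\to u$ and $|p_k|\to\infty$, any limit of geodesics from $x$ to $p_k$ is a ray calibrating $u$. Hence horofunctions are forward weak KAM solutions.

The function $b_a$ is homogeneous of degree $1/2$, satisfies $b_a\leq\psi$, and equals $\psi$ on $\gamma_a$. Since $b_{Ra}(Rx)=b_a(x)$ and $\LL$ is a single $O(d)$-orbit, $b_a(x)$ is continuous in $(a,x)$.

\subsection{The discounted equation and its Aubry set}
Define
\[
V(y):=U(y)+\frac19|y|^2=\sum_{i<j}m_im_j\Big(\frac1{r_{ij}}+\frac{r_{ij}^2}{9M}\Big).
\]
A function $u$ that is homogeneous of degree $1/2$ solves \eqref{HJ} exactly when $v=u-\frac13|y|^2$ solves
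\begin{equation}\label{D}\tag{D}
\tfrac13v+\tfrac12|\nabla v|^2=V(y).
\end{equation}
The function $-v$ then solves the equation with discount $-1/3$. Accordingly, for a Newtonian motion $\gamma$, the curve $y(\tau)=e^{-2\tau/3}\gamma(e^\tau)$ follows the discounted flow
\begin{equation}\label{flow}
y''+\tfrac13y'=\nabla V(y),\qquad\hbox{and}\qquad
\EE:=V(y)-\tfrac12|y'|^2\quad\hbox{satisfies}\quad\EE'=\tfrac13|y'|^2 .
\end{equation}
Rescaling $\gamma$ translates $\tau$. The equilibria are the suitably normalized Lagrange and Euler configurations.

Each term of $V$ has a nondegenerate minimum at $r_{ij}^3=9M/2$, and $(r_{12},r_{13},r_{23})$ is a submersion at noncollinear triangles. So $V$ attains its minimum $V_0$ exactly on $\LL$, and
\begin{equation}\label{MB}
0\leq V-V_0\leq C|\nabla V|^2\qquad\hbox{near $\LL$.}
\end{equation}

If $\gamma$ is the homothetic solution of an Euler configuration, its Jacobi equation in a bending direction is $\ddot\xi+\frac{2(1+\nu)}{9t^2}\,\xi=0$, with $\nu$ given by \eqref{nu}, see \cite{Si}. This equation oscillates when $\nu>1/8$. Therefore \emph{the homothetic solution of a spiraling Euler configuration is not a ray} \cite[Lemma 1]{MMS}.

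The \emph{Aubry set} $\At$ is the set of the points $(y(0),y'(0))$ associated with the rays starting at the origin, that is, with the rays calibrating $\psi$. It is compact, free of collisions and invariant under \eqref{flow}. By compactness of geodesics we have:
\begin{equation}\label{near}
\begin{gathered}
\hbox{if $\gamma:[0,T]\to X$ is a geodesic, $t>0$ and $K|\gamma(0)|^{3/2}\leq t\leq T/K$, then}\\
\hbox{$(y,y')(\log t)$ is at distance $o(1)$ from $\At$ as $K\to\infty$, uniformly in $\gamma$ and $t$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{aubry}
We have $\At\cap\{\EE\leq V_0\}=\LL\times\{0\}$. In the spiraling range, $\At=\LL\times\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{flow}, the $\alpha$- and $\omega$-limit sets of an orbit in $\At$ consist of equilibria. Hence $\EE\geq V_0$ on the orbit. If $\EE=V_0$ at some time, then $y'=0$ at all earlier times, and the orbit is an equilibrium in $\LL$. In the spiraling range $\At$ contains no Euler equilibrium. So $\EE=V_0$ on the $\omega$-limit set, and $\EE\leq V_0$ on the whole orbit.
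\end{proof}

Next we show that a geodesic cannot drift along $\LL$, however long it stays nearby.

\begin{lemma}\label{drift}
For every $\eps>0$ there are $\delta,K>0$ with the following property. Let $\gamma:[0,T]\to X$ be a geodesic, and let $0<t_1\leq T/K$ satisfy $\EE(\log t_1)\leq V_0+\delta$. Then there is $a\in\LL$ such that $|t^{-2/3}\gamma(t)-a|\leq\eps$ for all $t>0$ with $K|\gamma(0)|^{3/2}\leq t\leq t_1$.
\end{lemma}

\begin{proof}
By \eqref{near}, Lemma \ref{aubry} and the monotonicity of $\EE$, we can choose $\delta$ and $K$ so that $(y,y')$ stays, for the times in question, in any prescribed neighborhood $\mathcal N$ of $\LL\times\{0\}$. Set
\[
\rho=|y'|+|\nabla V(y)|,\qquad G=\EE-V_0+\eps_0\ip{\nabla V(y)}{y'}.
\]
For a fixed small $\eps_0>0$,
\[
G'=\tfrac13|y'|^2+\eps_0\big(D^2V(y',y')+|\nabla V|^2-\tfrac13\ip{\nabla V}{y'}\big)\geq c\rho^2,
\]
while $|G|\leq C\rho^2$ by \eqref{MB}. Unless $y$ is constant, $G$ is strictly increasing and $(\operatorname{sgn}(G)|G|^{1/2})'\geq c|y'|$ wherever $G\neq0$. So the length of $y$ is at most $C\sup_{\mathcal N}|G|^{1/2}$, which is small with $\mathcal N$.
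\end{proof}

The limit of $t^{-2/3}\gamma(t)$ as $t\to\infty$ is called the \emph{limit shape} of a ray. For a geodesic from the origin, the limit as $t\to0$ is called its \emph{initial shape}.

\subsection{Geodesics issuing from the triple collision}

\begin{lemma}\label{dichotomy}
Let $\gamma:[0,T]\to X$ be a geodesic from the origin. One of the following holds:
\begin{itemize}
\item[(i)] the bodies move on a fixed line, and the Euler configuration with the same ordering is not spiraling;
\item[(ii)] the bodies move in a fixed plane, they are not collinear for $0<t<T$, and $\gamma$ has an initial shape in $\LL$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t_0\in(0,T)$. Let $F\subset E$ be the span of the three positions at time $t_0$, and let $R$ be the reflection whose fixed space is $F$. The curve equal to $R\gamma$ before $t_0$ and to $\gamma$ after $t_0$ is a geodesic. Since geodesics do not branch, $R\gamma=\gamma$. So the motion takes place in $F$, and $F$ does not depend on $t_0$.

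By \eqref{near} and \eqref{flow}, the $\alpha$-limit set of $(y,y')$ is a connected set of equilibria in $\At$. If $F$ is a line, the ordering of the bodies is constant, and we get (i). If $F$ is a plane, we use the classical fact that a planar triple collision solution with collinear limiting shape is collinear, see \cite{Si} and also \cite{MY}. It follows that $\EE\to V_0$ as $\tau\to-\infty$, and Lemma \ref{drift} gives (ii).
\end{proof}

\begin{lemma}\label{unique}
Two geodesics from $0$ to $p\neq0$ differ by an element of $O(d)$ fixing $p$.
\end{lemma}

\begin{proof}
Choose coordinates identifying $X$ isometrically with $E\times E$, so that a triangle is a linear map $\R^2\to E$. For a curve on $[0,1]$ put $\mathcal K=\frac12\int|\dot\gamma|^2$ and $\mathcal U=\int U$. Optimizing the duration shows that $\psi(p)\leq2\sqrt{\mathcal K\mathcal U}$ for every curve from $0$ to a triangle congruent to $p$. Equality holds for the linear reparametrizations $\gamma_1,\gamma_2$ of our two geodesics.

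Consider the curve of triangles $\gamma=2^{-1/2}(\gamma_1,\gamma_2)$ in $E\oplus E$. Its squared sides are the averages of those of $\gamma_1$ and $\gamma_2$, and $\mathcal K(\gamma)=\frac12(\mathcal K_1+\mathcal K_2)$.

We claim that $\gamma$ can be flattened without increasing $\mathcal K$. Write two triangles in $E\oplus E$ as $x=Qx_0$ and $x'=Q'x_0'$, where $x_0,x_0'$ are planar and $Q,Q'$ are isometric embeddings of $\R^2$. The contraction $Q^TQ'$ is a convex combination of orthogonal matrices. So some $R\in O(2)$ satisfies $\ip{x_0}{Rx_0'}\geq\ip x{x'}$, that is, $|x_0-Rx_0'|\leq|x-x'|$. Choose in this way successive planar copies of the triangles $\gamma(j/n)$, interpolate linearly, and let $n\to\infty$ along a subsequence. We obtain a curve $\tilde\gamma$ in $X$, congruent to $\gamma$ at each time, with $\mathcal K(\tilde\gamma)\leq\mathcal K(\gamma)$.

Minkowski's inequality with exponent $-1/2$, applied to the squared sides, gives
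\[
\mathcal U(\tilde\gamma)^{-2}\geq\frac{\mathcal U_1^{-2}+\mathcal U_2^{-2}}2=\frac{16}{\psi(p)^4}\,\frac{\mathcal K_1^2+\mathcal K_2^2}2\geq\frac{16}{\psi(p)^4}\,\mathcal K(\tilde\gamma)^2 .
\]
Thus $2\sqrt{\mathcal K(\tilde\gamma)\mathcal U(\tilde\gamma)}\leq\psi(p)$, and equality holds throughout. So $\mathcal K_1=\mathcal K_2$, and the sides of $\gamma_1$ and $\gamma_2$ have a constant ratio, which is $1$ because the endpoints agree. The two geodesics therefore have the same duration and are congruent at an interior time, say by $R\in O(d)$. Concatenating them at that time gives a geodesic. Since geodesics do not branch, $R\gamma_1=\gamma_2$.
\end{proof}

We call a unit configuration $\hp$ \emph{regular} if no geodesic from $0$ to $\hp$ is of type (i). Noncollinear configurations are regular, and in the spiraling range all unit configurations are. For regular $\hp$, let $I(\hp)\subset\LL$ be the set of initial shapes of the geodesics from $0$ to $\hp$. The two lemmas show that:
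\begin{itemize}
\item if $\hp$ is not collinear, $I(\hp)$ is a single triangle, with the same plane and orientation as $\hp$;
\item if $\hp$ lies on a line $\ell$, then $I(\hp)$ is a spindle with axis $\ell$. When $d=2$ this is a pair of mirror images, one in $\LL_+$ and one in $\LL_-$.
\end{itemize}

\section{Asymptotic behavior of the solutions}

In this section we prove Theorems \ref{dirichlet} and \ref{allmasses}. The masses are arbitrary unless otherwise stated. The first lemma links the two ends of a long geodesic.

\begin{lemma}\label{transport}
Let $|p_k|\to\infty$ and $p_k/|p_k|\to\hp$, with $\hp$ regular. Let $\sigma_k$ be geodesics from a point $x$ to $p_k$. Along a subsequence, $\sigma_k$ converges to a ray $\sigma$, and $\sigma_k^{(|p_k|)}$ converges to a geodesic $\hat\sigma$ from $0$ to $\hp$. The initial shape $a$ of $\hat\sigma$ is the limit shape of $\sigma$. If $x=0$, the initial shapes of the $\sigma_k$ converge to $a$.
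\end{lemma}

\begin{proof}
The convergences follow from \eqref{apriori}. Given $\eps$, take $\delta,K$ from Lemma \ref{drift}. Choose $\hat t>0$, smaller than $1/K$ times the duration of $\hat\sigma$, such that $\EE(\log\hat t)<V_0+\delta$ along $\hat\sigma$ and $|\hat t^{-2/3}\hat\sigma(\hat t)-a|<\eps$. For large $k$, Lemma \ref{drift} applies to $\sigma_k$ with $t_1=\hat t\,|p_k|^{3/2}$. It gives $|t^{-2/3}\sigma_k(t)-a|\leq3\eps$ for $t>0$ with $K|x|^{3/2}\leq t\leq t_1$. Both assertions follow.
\end{proof}

For a dominated function $u$, the function $t\mapsto(u-\psi)(\gamma_a(t))$ is nonincreasing. Its limit at infinity, denoted by $g_u(a)\in[-\infty,+\infty)$, is upper semicontinuous in $a\in\LL$.

\begin{proposition}\label{contact}
Let $u$ be dominated. Then $u\geq b_a+g_u(a)$ for every $a\in\LL$. If $\sigma$ is a ray from $x$ with limit shape $a\in\LL$, then
\begin{equation}\label{key}
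\lim_{t\to\infty}\big(u(\sigma(t))-A(\sigma|_{[0,t]})\big)\leq b_a(x)+g_u(a).
\end{equation}
In particular, $u(x)=b_a(x)+g_u(a)$ if $\sigma$ calibrates $u$.
\end{proposition}

\begin{proof}
The first assertion is the limit of $u(x)\geq u(\gamma_a(t))-\phi(x,\gamma_a(t))$. The limit in \eqref{key} exists by monotonicity.

Let $y$ be associated with $\sigma$. Since $y\to a$ and $y''+\frac13y'$ is bounded, $y'\to0$. Hence $D:=V_0-\EE=\frac13\int_\tau^\infty|y'|^2$. The inequality $V\geq V_0$ gives $\frac12|y'|^2\geq D$, so that $D'\leq-\frac23D$. Therefore $\int_\tau^\infty|y'|^2=O(e^{-2\tau/3})$ and $|y-a|=O(e^{-\tau/3})$. For $w=\sigma-\gamma_a$ this yields
\[
\int_t^{2t}\big(|\dot w|^2+t^{-2}|w|^2\big)\,ds=O(t^{-1/3}).
\]
On $[t,2t]$ let $\chi(s)=s/t-1$, $\sigma_1=\gamma_a+(1-\chi)w$ and $\sigma_2=\gamma_a+\chi w$. Expand the Lagrangian about $(\gamma_a,\dot\gamma_a)$, where $D^2U=O(t^{-2})$. The linear terms cancel, and we find
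\[
A(\sigma_1)+A(\sigma_2)=A(\sigma|_{[t,2t]})+\psi(\gamma_a(2t))-\psi(\gamma_a(t))+O(t^{-1/3}).
\]
Since $u$ and $b_a$ are dominated,
\begin{align*}
u(\sigma(2t))&\leq u(\gamma_a(t))+A(\sigma_2),\\
\psi(\gamma_a(2t))=b_a(\gamma_a(2t))&\leq b_a(x)+A(\sigma|_{[0,t]})+A(\sigma_1).
\end{align*}
Adding these inequalities and letting $t\to\infty$ gives \eqref{key}.
\end{proof}

\begin{proposition}\label{data}
Let $g:\LL\to[-\infty,+\infty)$ be upper semicontinuous, with $g\not\equiv-\infty$. Then $u=u[g]$ is a forward weak KAM solution and $g_u=g$. If $g$ is finite at two distinct points, $u$ is not a Busemann point.
\end{proposition}

\begin{proof}
The function $u$ is dominated. If the maximum defining $u(x)$ is attained at $a$, a ray from $x$ calibrating $b_a$ also calibrates $u$.

We claim that $b_{a'}(a)<\psi(a)$ for distinct $a,a'\in\LL$. Lemma \ref{transport} with $p_k=ka'$ gives a ray $\sigma$ from $a$ which calibrates $b_{a'}$ and has limit shape $a'$. If $b_{a'}(a)=\psi(a)$, then $\gamma_a|_{[0,1]}$ followed by $\sigma$ calibrates $b_{a'}$. This curve is then a geodesic, hence equal to $\gamma_a$, and $a=a'$. The claim follows. By homogeneity,
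\[
(u-\psi)(sa)=\max_{a'\in\LL}\Big(s^{1/2}\big(b_{a'}(a)-\psi(a)\big)+g(a')\Big).
\]
By the claim and upper semicontinuity, this tends to $g(a)$ as $s\to\infty$.

Suppose that $g$ is finite at two points. Cover $\LL$ by two closed sets, each containing exactly one of them. Restricting $g$ to these sets, we write $u=\max\{u_1,u_2\}$ with $u_i$ dominated. By the previous step, $u_i\neq u$. If $u$ were the Busemann point of a ray $\gamma$, one of the two functions, say $u_1$, would agree with $u$ at $\gamma(t_k)$ for some $t_k\to\infty$. Then
\[
u_1(x)\geq u(\gamma(t_k))-\phi(x,\gamma(t_k))\longrightarrow u(x)\qquad\hbox{for every $x$,}
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Along any ray, $(y,y')$ approaches $\At=\LL\times\{0\}$ by \eqref{near}. So $\EE\leq V_0$, and Lemma \ref{drift} shows that the ray has a limit shape in $\LL$. By Proposition \ref{contact}, every forward weak KAM solution $u$ equals $u[g_u]$. Proposition \ref{data} completes the bijection. Finally, $u$ is $O(d)$-invariant exactly when $g_u$ is constant.
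\end{proof}

In the spiraling range it follows that the Busemann points are exactly the $b_a$.

For a unit configuration $\hp$, let $\partial_{\hp}X$ be the set of horofunctions obtained from sequences with $p_k/|p_k|\to\hp$. These sets are nonempty and cover $\partial X$.

\begin{proposition}\label{support}
Let $\hp$ be regular and $u\in\partial_{\hp}X$. Then $u=u[g_u]$, $\max g_u=0$, and $g_u=-\infty$ outside $I(\hp)$. In particular, if $\hp$ is not collinear and $I(\hp)=\{a\}$, then $\partial_{\hp}X=\{b_a\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{transport}, from every point there starts a ray which calibrates $u$ and has its limit shape in the closed set $I(\hp)$. By Proposition \ref{contact}, $u=u[g]$, where $g=g_u$ on $I(\hp)$ and $g=-\infty$ elsewhere. Proposition \ref{data} gives $g_u=g$, and $\max g=u(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allmasses}]
Let $\hp$ be a collisionless unit configuration on a line $\ell$, with a lightest body in the middle. For this ordering \eqref{nu} gives $\nu>1$, so $\hp$ is regular. Any limit point $u$ of $h_{s\hp}$, as $s\to\infty$, is invariant under $O(\ell^\perp)$. So $u=u[g_u]$ with $g_u=0$ on the whole spindle $I(\hp)$, and Proposition \ref{data} applies.
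\end{proof}

\section{The planar problem}

Throughout this section $d=2$.

\begin{proposition}\label{arc}
Let $\hp$ be regular and collinear, with $I(\hp)=\{a_+,a_-\}$ and $a_\pm\in\LL_\pm$. Then $\partial_{\hp}X$ is the set of all functions $\max\{b_{a_+}+c_+,b_{a_-}+c_-\}$ with $\max\{c_+,c_-\}=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{data}, these functions form an arc with endpoints $b_{a_+}$ and $b_{a_-}$. The arc contains $\partial_{\hp}X$ by Proposition \ref{support}. The set $\partial_{\hp}X$ is connected, because it is the intersection of the nested compact connected sets
\[
\overline{\big\{h_p:\ |p|\geq j,\ \big|p/|p|-\hp\big|\leq1/j\big\}},\qquad j\geq1 .
\]
It remains to see that it contains both endpoints. Let $\hp_j\to\hp$ be positively oriented unit triangles, with $I(\hp_j)=\{a_j\}\subset\LL_+$. Lemma \ref{transport}, applied with $x=0$ and $p_j=j\hp_j$, shows that $a_j\to a_+$. Since $b_{a_j}\in\partial_{\hp_j}X$, a diagonal argument gives $b_{a_+}\in\partial_{\hp}X$. The same holds for $a_-$.
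\end{proof}

Identify $X$ isometrically with $\mathbb C^2$ by Jacobi coordinates $(q,z)$, and put $\zeta_\pm=(q\mp iz)/\sqrt2$. Rotations multiply $\zeta_+$ and $\zeta_-$ by the same unit complex number, and $|\zeta_+|^2-|\zeta_-|^2=2\operatorname{Im}(\bar qz)$ is proportional to the signed area. So the unit sphere is the union of the solid tori $H_\pm=\{|\zeta_\pm|\geq|\zeta_\mp|\}$, whose common boundary $\mathbb T$ is the set of collinear unit configurations. We fix the orientation so that $\LL_\pm$ projects into $H_\pm$, and we identify $\LL_\pm$ with $S^1$ through $\zeta_\pm/|\zeta_\pm|$.

\begin{lemma}\label{degree}
In the spiraling range, every pair $\{a_+,a_-\}$ with $a_\pm\in\LL_\pm$ equals $I(\hp)$ for some $\hp\in\mathbb T$.
\end{lemma}

\begin{proof}
For $\hp\in H_\pm$ let $a_\pm(\hp)$ be the only element of $I(\hp)\cap\LL_\pm$. The map $a_\pm:H_\pm\to S^1$ commutes with rotations, and it is continuous by Lemma \ref{transport}. The solid torus $H_\pm$ retracts by deformation onto the circle $\{\zeta_\mp=0\}$, which is a single orbit of the rotations. On that circle $a_\pm$ is a constant multiple of $\zeta_\pm$. Hence $a_\pm$ is homotopic to $\zeta_\pm/|\zeta_\pm|$ on $H_\pm$. The map $(a_+,a_-):\mathbb T\to S^1\times S^1$ is then homotopic to a homeomorphism, so it is onto.
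\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
The description of $\partial X$ follows from Propositions \ref{support} and \ref{arc} and Lemma \ref{degree}. For $(\zeta_+,\zeta_-)\in S^3\subset\mathbb C^2$ consider
\[
\max_\pm\big(b_{\zeta_\pm/|\zeta_\pm|}+\log|\zeta_\pm|\big)-\max_\pm\log|\zeta_\pm|,
\]
where a term with $\zeta_\pm=0$ is omitted. This defines a continuous map from $S^3$ onto $\partial X$. It is injective by Proposition \ref{data}, hence a homeomorphism. The Busemann points correspond to the Hopf link $\{\zeta_+\zeta_-=0\}$.
\end{proof}

\section{On the spatial problem}

Let $d\geq3$. A spindle is now a sphere of positive dimension, and we have to find the profile of $g_u$ on it. We will read it off from the way geodesics arrive at their far endpoint.

\subsection{Some preliminary facts}
Fix a regular unit configuration $\hp$ on the line $\ell=\R e$, with $|e|=1$, and let $\Sigma$ be the unit sphere of $\ell^\perp$. Choose orthonormal coordinates $(q,z)\in E\times E$ on $X$, compatible with $O(d)$, such that $\hp=(e,0)$. The geodesics from $0$ to $\hp$ form a family $(\gamma_\omega)_{\omega\in\Sigma}$, where $\gamma_\omega$ lies in $\ell\oplus\R\omega$ and $R\gamma_\omega=\gamma_{R\omega}$ for $R\in O(\ell^\perp)$. Let $a_\omega$ be the initial shape of $\gamma_\omega$. We are still free to exchange the labels $\omega$ and $-\omega$.

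If $\hp$ is a double collision, then $z$ is proportional to the relative position of the colliding pair, and
\[
U=\frac\mu{|z|}+W(q,z),
\]
where $\mu>0$ and $W$ is homogeneous of degree $-1$ and smooth near $\hp$. Let $\phi_K$ be the action potential of the Kepler Lagrangian $\frac12|\dot z|^2+\mu/|z|$. With $\varrho=\sqrt{8\mu|z|}$, its metric is the cone $d\varrho^2+\frac14\varrho^2d\theta^2$. So $\phi_K(z,z')^2=\varrho^2+\varrho'^2-2\varrho\varrho'\cos(\theta/2)$, where $\theta\in[0,\pi]$ is the angle between $z$ and $z'$. Consequently, if $|z'|\to\infty$ and $z'/|z'|\to n$,
\begin{equation}\label{kepler}
\phi_K(0,z')-\phi_K(z,z')\longrightarrow k_n(z):=2\sqrt{\mu\big(|z|+\ip nz\big)} .
\end{equation}

\begin{lemma}\label{binary}
Let $\hp$ be a double collision. There are $\theta_0,K_0>0$ with the following property. Let $(q(t),z(t))$ be a geodesic from $(se,z_0)$ to a point of norm at most $s/2$, where $r:=|z_0|\leq\theta_0s$. Then $|\dot q|\leq Cs^{-1/2}$ for $0<t\leq\theta_0s^{3/2}$. Moreover, if $K\geq K_0$ and $\theta\leq\theta_0$, then on the interval $Kr^{3/2}<t\leq\theta s^{3/2}$ we have $|z|\geq ct^{2/3}$, and the curve $z/|z|$ has length at most $C(K^{-1/3}+\theta^{4/3})$.
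\end{lemma}

\begin{proof}
By \eqref{apriori}, $|z|\leq r+Ct^{2/3}$ and $|q-se|\leq Ct^{2/3}$. So on an interval $[0,cs^{3/2}]$ we have $W=O(s^{-1})$ and $\nabla W=O(s^{-2})$. In particular $\ddot q=O(s^{-2})$, which gives the bound on $\dot q$. The energy relation becomes $|\dot z|^2=2\mu/|z|+O(s^{-1})$. Hence, for $\theta_0$ small and $t\leq\theta_0s^{3/2}$,
\[
\frac{d^2}{dt^2}|z|^2=\frac{2\mu}{|z|}+O(s^{-1})\geq\frac{\mu}{r+Ct^{2/3}} .
\]
At $t=0^+$, both $\frac d{dt}|z|^2$ and $j:=z\wedge\dot z$ are $O(r^{1/2})$. Integrating twice, $|z|^2\geq ct^{4/3}-Cr^{1/2}t$ for $t\geq r^{3/2}$. This gives the lower bound on $|z|$ when $K_0$ is large. Finally $\dot j=z\wedge\nabla_zW=O(|z|s^{-2})$. So on the given interval the speed of $z/|z|$ is
\[
|j|/|z|^2\leq C\big(r^{1/2}t^{-4/3}+t^{1/3}s^{-2}\big),
\]
and it suffices to integrate.
\end{proof}

\begin{lemma}\label{arrival}
The labels can be chosen so that the following holds.
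\begin{itemize}
\item[(i)] If $\hp$ is collisionless, the final value of $\dot z$ along $\gamma_\omega$ has projection $-c_0\omega$ on $\ell^\perp$, with $c_0>0$.
\item[(ii)] If $\hp$ is a double collision, then along $\gamma_\omega$ the direction $z/|z|$ tends, at the final time, to $n_\omega=(\cos\alpha)e+(\sin\alpha)\omega$, with $0<\alpha<\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
The angular momentum $q\wedge\dot q+z\wedge\dot z$ of $\gamma_\omega$ is constant, and it is $O(t^{1/3})$ near the triple collision. So it vanishes.

In case (i), at the final time $z=0$, hence $\dot q\in\ell$. If $\dot z\in\ell$ as well, the whole motion lies on $\ell$, which is excluded.

In case (ii), count time backwards from the double collision. The limit direction exists by Lemma \ref{binary} with $r=0$. Let $\vartheta$ be the oriented angle from $q$ to $z$ in the plane of the motion, and suppose that $\sin\vartheta\to0$. Put $m(t)=\sup_{(0,t]}|\sin\vartheta|$. Since $\nabla_zW$ is a combination of $q$ and $z$ with bounded coefficients, $|\dot j|\leq C|z||\sin\vartheta|$, and so $|j|\leq Ct^{5/3}m(t)$. As the total angular momentum vanishes,
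\[
|\dot\vartheta|=|j|\big(|z|^{-2}+|q|^{-2}\big)\leq Ct^{1/3}m(t).
\]
Thus $m(t)\leq Ct^{4/3}m(t)$, and $m(t)=0$ for small $t$. This contradicts Lemma \ref{dichotomy}(ii).
\end{proof}

\subsection{The boundary over a collinear direction}
Let $u=\lim h_{p_k}\in\partial_{\hp}X$. Applying to $p_k$ rotations that tend to the identity does not change $u$. So, along a subsequence, we may assume that
\[
p_k=(s_ke,z_k),\qquad r_k:=|z_k|=o(s_k),
\]
and that the projection of $z_k$ on $\ell^\perp$ is $\xi_k\eta$, with $\xi_k\geq0$ and $\eta\in\Sigma$ fixed. For $\eta'\in\Sigma$, let $p_k(\eta')$ be obtained from $p_k$ by replacing $\eta$ with $\eta'$. Passing to a further subsequence, we are in one of the cases below, in each of which we define numbers $\kappa_k$ and a strictly increasing function $f$ on $[-1,1]$.
\begin{itemize}
\item[(a)] $\xi_k=0$ for all $k$. We set $\kappa_k=0$ and $f(r)=r$. In the other cases $\xi_k>0$.
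\item[(b)] $\hp$ is collisionless. We set $\kappa_k=c_0\,\xi_ks_k^{-1/2}$ and $f(r)=r$.
\item[(c)] $\hp$ is a double collision and $z_k/r_k\to\hat z=\pm e$. We set $\kappa_k=c_\pm\xi_kr_k^{-1/2}$, with $c_\pm=\sqrt\mu\,\sin\alpha/\sqrt{1\pm\cos\alpha}$, and $f(r)=r$.
\item[(d)] $\hp$ is a double collision and $z_k/r_k\to\hat z\notin\ell$. We set $\kappa_k=r_k^{1/2}$ and define $f$ by $f(\ip\omega\eta)=k_{n_\omega}(\hat z)$.
\end{itemize}

\begin{lemma}\label{end}
Let $\sigma_k$ be geodesics from a point $x$ to $p_k$, with $\sigma_k^{(s_k)}\to\gamma_\omega$. Along a subsequence, for all $t\geq0$ and $\eta'\in\Sigma$,
\begin{equation}\label{gain}
\phi(\sigma_k(t),p_k)-\phi(\sigma_k(t),p_k(\eta'))\geq\kappa_k\big(f(\ip\omega{\eta'})-f(\ip\omega\eta)-o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Case (a) is trivial. In the other cases we modify the final part of $\sigma_k$. We use the following consequence of Taylor's formula. Let $\sigma$ be a Newtonian motion on an interval ending at $T$, of length comparable to $\rho^{3/2}$, on which all mutual distances are at least $c\rho$. Let $\chi$ increase linearly from $0$ to $1$ on that interval. Then, for $w\in X$ with $|w|=o(\rho)$,
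\begin{equation}\label{first}
A(\sigma+\chi w)-A(\sigma)=\ip{\dot\sigma(T)}w+O\big(|w|^2\rho^{-3/2}\big).
\end{equation}

In case (b), the rescaled curves converge in $C^1$ near the final time. So \eqref{gain} follows from Lemma \ref{arrival}(i) and \eqref{first}, with $\rho=s_k$ and $w=(0,\xi_k(\eta'-\eta))$.

In cases (c) and (d), let $(q(t),z(t))$ be $\sigma_k$ run backwards from $p_k$, and set $Z_k(t)=r_k^{-1}z(r_k^{3/2}t)$. By \eqref{apriori}, a subsequence converges locally uniformly to a curve $Z$ on $[0,\infty)$ with $Z(0)=\hat z$. At the time $\theta s_k^{3/2}$, the direction of $z$ converges as $k\to\infty$ to the corresponding direction along $\gamma_\omega$, which tends to $n_\omega$ as $\theta\to0$. So Lemma \ref{binary} gives
\begin{equation}\label{dir}
|Z(t)|\to\infty,\qquad Z(t)/|Z(t)|\to n_\omega\qquad\hbox{as $t\to\infty$.}
\end{equation}

Fix $t_1>0$ and let $P_k$ be the point $(q,z)(r_k^{3/2}t_1)$. If $z_k'/r_k\to z'$, we claim that
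\begin{equation}\label{upper}
\phi\big(P_k,(s_ke,z_k')\big)\leq r_k^{1/2}\big(\phi_K(Z(t_1),z')+o(1)\big).
\end{equation}
Indeed, by Lemma \ref{binary} the $q$-component of $P_k$ differs from $s_ke$ by $O(s_k^{-1/2}r_k^{3/2})=o(r_k)$. Correcting it costs $o(r_k^{1/2})$ by Proposition \ref{known}(i). We then freeze $q$ and follow an almost optimal Kepler curve at scale $r_k$, along which $W$ contributes $O(r_k^{3/2}/s_k)=o(r_k^{1/2})$.

On the other hand, $\phi(P_k,p_k)$ is at least $r_k^{1/2}$ times the Kepler action of $Z_k|_{[0,t_1]}$. Comparing this with \eqref{upper} for $z_k'=z_k$ shows that $Z$ is a Kepler ray.

In case (d), let $\hat z'$ be obtained from $\hat z$ by replacing $\eta$ with $\eta'$. The same two bounds show that the left-hand side of \eqref{gain} is at least
\[
r_k^{1/2}\big(\phi_K(Z(t_1),\hat z)-\phi_K(Z(t_1),\hat z')-o(1)\big).
\]
Since $t_1$ is arbitrary, \eqref{kepler} and \eqref{dir} give \eqref{gain}.

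In case (c), \eqref{kepler} and \eqref{dir} show that $Z$ calibrates $k_{n_\omega}$. This function is smooth at $\hat z=\pm e$, because $\sin\alpha>0$. Hence $\dot Z(0)=\nabla k_{n_\omega}(\pm e)$, whose projection on $\ell^\perp$ is $c_\pm\omega$. Near $t=0$ the convergence $Z_k\to Z$ is $C^1$. So the final value of $\dot z$ along $\sigma_k$ has projection $-r_k^{-1/2}(c_\pm\omega+o(1))$ on $\ell^\perp$. We conclude by \eqref{first}, with $\rho=r_k$ and $w=(0,\xi_k(\eta'-\eta))$.
\end{proof}

\begin{proposition}\label{fiber}
If $\hp$ is collisionless, $\partial_{\hp}X$ consists of the functions (i) and (ii) of Theorem \ref{space} attached to the spindle $I(\hp)$. If $\hp$ is a double collision, it consists of the functions (i), (ii) and (iii) attached to $I(\hp)$.
\end{proposition}

\begin{proof}
Let $u$ and $p_k$ be as above, write $g(\omega)=g_u(a_\omega)$, and assume $\kappa_k\to\kappa\in[0,+\infty]$. Given $x\in X$, Lemma \ref{transport} provides geodesics $\sigma_k$ from $x$ to $p_k$, a label $\omega=\omega(x)$ with $\sigma_k^{(s_k)}\to\gamma_\omega$, and a limit ray $\sigma$ which calibrates $u$ and has limit shape $a_\omega$. By Proposition \ref{contact},
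\begin{equation}\label{touch}
u(x)=b_{a_\omega}(x)+g(\omega).
\end{equation}
For $R\in O(\ell^\perp)$, apply \eqref{gain} with $\eta'=R^{-1}\eta$. Since $Rp_k(\eta')=p_k$, the left-hand side converges to $u(R\sigma(t))-u(\sigma(t))$, while $\ip\omega{\eta'}=\ip{R\omega}\eta$.

If $\kappa=+\infty$, the right-hand side must stay bounded above for every $R$. As $f$ is strictly increasing, this forces $\omega(x)=\eta$ for all $x$. So $u=b_{a_\eta}$.

If $\kappa<+\infty$, set $\Gamma(\omega)=\kappa f(\ip\omega\eta)$. We obtain
\[
u(R\sigma(t))-A(R\sigma|_{[0,t]})\geq u(x)+\Gamma(R\omega)-\Gamma(\omega)\qquad\hbox{for all $t\geq0$.}
\]
Apply \eqref{key} to the ray $R\sigma$, whose limit shape is $a_{R\omega}$, and use \eqref{touch} together with $b_{a_{R\omega}}(Rx)=b_{a_\omega}(x)$. This gives
\[
g(R\omega)-\Gamma(R\omega)\geq g(\omega)-\Gamma(\omega).
\]
So $g-\Gamma$ attains its minimum $c_*\in\R$ over $\Sigma$ at every $\omega(x)$. By Proposition \ref{contact}, $u\geq b_{a_\omega}+\Gamma(\omega)+c_*$ for all $\omega$, and by \eqref{touch} equality holds at $x$ for $\omega=\omega(x)$. Hence
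\[
u=\max_{\omega\in\Sigma}\big(b_{a_\omega}+\Gamma(\omega)\big)+c_*,
\]
and $u(0)=0$ fixes $c_*$. The function $\Gamma$ is linear in cases (a), (b), (c), and also when $\kappa=0$. In case (d) with $\kappa>0$ we have $\Gamma(\omega)=k_{n_\omega}(z)$ with $z=\kappa^2\hat z\notin\ell$, that is,
\begin{equation}\label{betaB}
\Gamma(\omega)=\sqrt{\beta+\ip B\omega},\qquad\beta=4\mu\big(|z|+\ip ze\cos\alpha\big),\qquad B=4\mu(\sin\alpha)z^\perp,
\end{equation}
where $z^\perp$ is the projection of $z$ on $\ell^\perp$. For fixed $z^\perp\neq0$, as $\ip ze$ ranges over $\R$, the number $\beta$ ranges over $[|B|,+\infty)$.

Conversely, all these functions occur. If $\hp$ is collisionless, $z_k=s_k^{1/2}B/c_0$ gives $\Gamma=\ip B\cdot$. If $\hp$ is a double collision, $z_k=s_k^{1/2}e+s_k^{1/4}B/c_+$ gives the same $\Gamma$, and a constant sequence $z_k=z$ gives \eqref{betaB}. In both cases $z_k=s_k^{3/4}\eta$ gives $\kappa=+\infty$, hence $b_{a_\eta}$.
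\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
All directions are regular, so Propositions \ref{support} and \ref{fiber} show that every horofunction is in the list, and that the functions (i) and (iii) occur.

For (ii), we need every spindle to be of the form $I(\hp)$. Take a plane containing its axis $\ell$. It contains two triangles $a_+,a_-$ of the spindle, which are mirror images across $\ell$. By Lemma \ref{dichotomy}, geodesics from the origin are planar, so those of the planar problem are also geodesics in $E$. Lemma \ref{degree} provides a collinear $\hp$ in this plane with $a_\pm\in I(\hp)$. The reflection exchanging $a_+$ and $a_-$ is unique, so $\hp$ lies on $\ell$, and $I(\hp)$ is the given spindle.

Finally, the three families are disjoint by Proposition \ref{data}. Indeed, their data are finite at a single point in (i), affine on a spindle in (ii), and not affine in (iii), since $\ip B\omega$ fills an interval when $d\geq3$.
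\end{proof}

\begin{thebibliography}{99}

\bibitem{AGW}
{\sc M.~Akian, S.~Gaubert, and C.~Walsh}, {\em The max-plus Martin boundary}, Doc. Math., 14 (2009), pp.~195--240.

\bibitem{BPT}
{\sc D.~Berti, D.~Polimeni, and S.~Terracini}, {\em Expansive solutions and the boundary at infinity for the homogeneous $N$-body problem}, arXiv:2604.14948 (2026).

\bibitem{CD}
{\sc A.~Chenciner and N.~Desolneux}, {\em Minima de l'int\'egrale d'action et \'equilibres relatifs de $n$ corps}, C. R. Acad. Sci. Paris S\'er. I Math., 326 (1998), pp.~1209--1212.

\bibitem{Co}
{\sc G.~Contreras}, {\em Action potential and weak KAM solutions}, Calc. Var. Partial Differential Equations, 13 (2001), pp.~427--458.

\bibitem{DM}
{\sc A.~da~Luz and E.~Maderna}, {\em On the free time minimizers of the Newtonian $N$-body problem}, Math. Proc. Cambridge Philos. Soc., 156 (2014), pp.~209--227.

\bibitem{DW}
{\sc A.~Davini and L.~Wang}, {\em On the vanishing discount problem from the negative direction}, Discrete Contin. Dyn. Syst., 41 (2021), pp.~2377--2389.

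\bibitem{FT}
{\sc D.~L. Ferrario and S.~Terracini}, {\em On the existence of collisionless equivariant minimizers for the classical $n$-body problem}, Invent. Math., 155 (2004), pp.~305--362.

\bibitem{HJe}
{\sc A.~Haraux and M.~A. Jendoubi}, {\em Convergence of solutions of second-order gradient-like systems with analytic nonlinearities}, J. Differential Equations, 144 (1998), pp.~313--320.

\bibitem{M12}
{\sc E.~Maderna}, {\em On weak KAM theory for $N$-body problems}, Ergodic Theory Dynam. Systems, 32 (2012), pp.~1019--1041.

\bibitem{M13}
{\sc E.~Maderna}, {\em Minimizing configurations and Hamilton--Jacobi equations of homogeneous $N$-body problems}, Regul. Chaotic Dyn., 18 (2013), pp.~656--673.

\bibitem{MV09}
{\sc E.~Maderna and A.~Venturelli}, {\em Globally minimizing parabolic motions in the Newtonian $N$-body problem}, Arch. Ration. Mech. Anal., 194 (2009), pp.~283--313.

\bibitem{MV20}
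{\sc E.~Maderna and A.~Venturelli}, {\em Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem}, Ann. of Math. (2), 192 (2020), pp.~499--550.

\bibitem{Mar}
{\sc C.~Marchal}, {\em How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom., 83 (2002), pp.~325--353.

\bibitem{Mat}
{\sc J.~N. Mather}, {\em Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z., 207 (1991), pp.~169--207.

\bibitem{MMS}
{\sc R.~Moeckel, R.~Montgomery, and H.~S\'anchez-Morgado}, {\em Free time minimizers for the three-body problem}, Celestial Mech. Dynam. Astronom., 130 (2018); arXiv:1705.00723.

\bibitem{MY}
{\sc R.~Montgomery and G.~Yu}, {\em Approach to total collision in the spatial 4-body problem}, arXiv:2609.32088 (2026).

\bibitem{PS}
{\sc B.~Percino and H.~S\'anchez-Morgado}, {\em Busemann functions for the $N$-body problem}, Arch. Ration. Mech. Anal., 213 (2014), pp.~981--991.

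\bibitem{Si}
{\sc C.~L. Siegel}, {\em Der Dreierstoss}, Ann. of Math. (2), 42 (1941), pp.~127--168.

\bibitem{WWY}
{\sc K.~Wang, L.~Wang, and J.~Yan}, {\em Aubry--Mather theory for contact Hamiltonian systems}, Comm. Math. Phys., 366 (2019), pp.~981--1023.

\bibitem{WY}
{\sc Z.~Wang and G.~Yu}, {\em No infinite spin in the $n$-body problem in all dimensions}, arXiv:2609.33250 (2026).

\bibitem{YZ1}
{\sc P.~Yang and S.~Zhang}, {\em Stability of geodesic-ray data, horofunctions, and rectifiability of fixed-shape slices in the Newtonian $N$-body problem}, arXiv:2604.18082 (2026).

\bibitem{YZ2}
{\sc P.~Yang and S.~Zhang}, {\em Strong stable manifolds and uniqueness of parabolic rays in the Newtonian $N$-body problem}, arXiv:2610.14972 (2026).

\end{thebibliography}

\end{document}
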